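# The irregularity of smooth surfaces on quartic and quintic hypersurfaces in $\mathbb P^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irregular smooth surfaces in $\mathbb P^4$ lying on a quartic hypersurface, with no assumption on its singularities. We show that a smooth surface of general type on a quintic has irregularity at most 1. We construct surfaces of unbounded degree, all on one quintic, that attain this bound. Finally, we show that the irregularity of a smooth surface on a hypersurface of degree $m$ is bounded in terms of $m$ alone.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^4$ be a smooth connected surface of degree $d$ and irregularity $q(X)$. Let $m_X$ be the least degree of a hypersurface containing $X$. We write $H$ for the hyperplane class and all its pull-backs. It is conjectured that $q(X)\le 2$ always.

### Previous results

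Surfaces with $m_X\le3$ were classified by Roth, Aure and Koelblen [Ro, Au, Ko]. The only irregular ones are the elliptic quintic scrolls. For $m_X=4,5$, the best results I know are those of Naie and Reider [NR, Theorem 1.4]:

* If $m_X=4$, the Albanese dimension of $X$ is at most 1. If moreover $X$ lies on a quartic **with only ordinary double points**, then $X$ is regular or is an elliptic conic bundle of degree 8.
* If $m_X=5$ and $X$ is **minimal of Albanese dimension 2**, then $q(X)\le 3$.

Outside the nodal quartic case, these results give no bound on $q(X)$ when the Albanese image is a curve. In [NR2] the same authors prove $q(X)\le3$ for surfaces with bounded $\chi(\mathcal O_X)$, no irrational pencil and large degree.

Few irregular surfaces in $\mathbb P^4$ are known. Abo and Ranestad [AR] list the elliptic scrolls, the elliptic conic bundles, the abelian and bielliptic surfaces of degrees 10 and 15, their own elliptic surfaces of degree 12, and pull-backs under finite maps $\mathbb P^4\to\mathbb P^4$.

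### New results

**Theorem A.** *The irregular smooth surfaces in $\mathbb P^4$ with $m_X\le4$ are exactly the elliptic quintic scrolls and the elliptic conic bundles of degree 8.*

**Theorem B.** *If $X$ is of general type and $m_X\le5$, then $q(X)\le1$.*

Theorem B assumes nothing about minimality, Albanese dimension or the singularities of the quintic. In particular, the hypothetical surfaces of general type with $q=2$ or $3$ in [NR, §10.2] do not exist.

The next theorem shows that Theorem B is sharp, and that the finiteness in Theorem A fails for quintics.

**Theorem C.** *Let $V\subset\mathbb P^4$ be the secant variety of an elliptic normal quintic curve. For every $k\ge4$ with $k\equiv\pm1\pmod5$, the quintic $V$ contains a smooth surface $X_k$ with ample canonical class and*
$$q(X_k)=1,\qquad \deg X_k=k^2+k+3 .$$
*No $X_k$ is the pull-back of a surface under a finite map $\mathbb P^4\to\mathbb P^4$ of degree greater than 1.*

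Theorems A and B rest on the following result, valid in every degree.

**Theorem D.**

1. *Let $V\supset X$ be an integral hypersurface of degree $m$ with $X\not\subset\operatorname{Sing}V$. If $K_X+(5-m)H$ is big, then $q(X)$ equals the irregularity of a resolution of $V$. In that case $q(X)\le\binom{m-1}2$, and $q(X)=0$ if $V$ has isolated singularities.*
2. *For each $m$, all but finitely many families of surfaces with $m_X=m$ satisfy $q(X)\le\binom{m-1}{2}$. Hence $q(X)$ is bounded by a function of $m_X$.*

We do not treat surfaces with $m_X=5$ that are not of general type. They form finitely many families by [EP]. They would include any properly elliptic surface of Albanese dimension 2 on a quintic, a case that the proof of [NR, Lemma 10.6] also does not discuss. We do not address the results of [NR] on Chern slopes.

## 2. The comparison theorem

Let $X\subset V$ be as in Theorem D(1), and put
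$$L=K_X+(5-m)H.$$
A hypersurface of degree $m_X$ containing $X$ is always integral and generically smooth along $X$.

The first lemma is a global form of the familiar flop of the hypersurface $xg+yh=0$. The sheaf $\mathcal M$ in its proof is the one used in Kustin–Miller unprojection [PR].

**Lemma 1.** *There are a projective resolution $\pi:Y\to V$ and a smooth divisor in $Y$ that maps isomorphically onto $X$ and has normal bundle $L$.*

*Proof.* Let $I\subset\mathcal O_V$ be the ideal of $X$. Regard $\mathcal M=\mathcal Hom(I,\mathcal O_V)$ as a sheaf of rational functions containing $\mathcal O_V$. By duality,
$$\mathcal M/\mathcal O_V\cong\mathcal Ext^1_{\mathcal O_V}(\mathcal O_X,\mathcal O_V)\cong\omega_X\otimes\omega_V^{-1}=\mathcal O_X(L).$$

On a small open set $U\subset\mathbb P^4$, write $X=\{x=y=0\}$ and $V=\{xg+yh=0\}$. Let $t$ be the rational function on $V$ with $xt=h$ and $yt=-g$.

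The functions $1$ and $t$ generate $\mathcal M$. Indeed, let $\varphi\in\mathcal M$ and lift $x\varphi,y\varphi$ to functions $a,b$ on $U$. Then $ya-xb=c(xg+yh)$ for some $c$, so $y(a-ch)=x(b+cg)$. Hence $a=ch+ex$ and $b=-cg+ey$ for some $e$, and $\varphi=ct+e$.

Let $V^+\to V$ be the blow-up of the fractional ideal $\mathcal M$. The section $1$ of the invertible sheaf $\mathcal M\cdot\mathcal O_{V^+}$ defines a Cartier divisor $X^+$. Over $U$, the variety $V^+$ is the closure of the graph of $(u:v)=(t:1)$, and $X^+=\{v=0\}$. This graph lies in
$$V'=\{xu=hv,\ yu=-gv\}\subset U\times\mathbb P^1 .$$

The map $V'\to V\cap U$ is an isomorphism outside $\{x=y=g=h=0\}$. That set is $X\cap\operatorname{Sing}V\cap U$, so it has dimension at most 1 and its preimage has dimension at most 2. Every component of $V'$ has dimension at least 3. Hence $V'_{\rm red}=V^+$ over $U$.

The subscheme $\{v=0\}$ of $V'$ is $\{x=y=v=0\}\cong X\cap U$, a smooth surface. So $V'$ is smooth along it. Thus $X^+\cong X$, and $V^+$ is smooth along $X^+$.

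The surjection from the pull-back of $\mathcal M$ onto $\mathcal O(X^+)|_{X^+}$ kills $1$. It therefore induces an isomorphism $\mathcal M/\mathcal O_V\cong\mathcal O(X^+)|_{X^+}$. Take for $Y$ a resolution of $V^+$ that is an isomorphism over the smooth locus. ∎

**Lemma 2.** *Let $j:X\hookrightarrow Y$ be a smooth connected divisor in a smooth projective threefold, with big normal bundle $L$. Then $j^*:H^0(\Omega^1_Y)\to H^0(\Omega^1_X)$ is an isomorphism.*

*Proof.* Fix a Kähler class $\kappa$ on $Y$.

*Injectivity.* Suppose $j^*\beta=0$, and put $b=[i\beta\wedge\bar\beta]$. We have $X^2\kappa=L\cdot\kappa>0$ and $Xb\kappa=b^2\kappa=0$. The Hodge index theorem gives $b=0$, so $\beta=0$.

*Surjectivity.* If $j^*$ is not onto, there is a nonzero $\gamma\in H^0(\Omega^1_X)$ with $\int_X\gamma\wedge j^*(\bar\beta\wedge\kappa)=0$ for all $\beta\in H^0(\Omega_Y^1)$. By Poincaré duality, the Gysin image $u=j_*\gamma\in H^{2,1}(Y)$ satisfies $u\cup\kappa=0$. So $u$ is primitive. The Hodge–Riemann relations and the self-intersection formula give
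$$0\ \ge\ i\int_Yu\cup\bar u\ =\ \int_X i\gamma\wedge\bar\gamma\wedge c_1(L).$$
But $i\gamma\wedge\bar\gamma$ is a nonzero semipositive form, and $L$ is the sum of an ample and an effective $\mathbb Q$-divisor. So the right side is positive, a contradiction. ∎

**Proof of Theorem D.** (1) Lemmas 1 and 2 give $q(X)=q(Y)$.

Let $S$ be a general hyperplane section of $V$. Then $\tilde S=\pi^{-1}(S)$ is a resolution of $S$ with big normal bundle $H$, so $q(Y)=q(\tilde S)$ by Lemma 2. Since $H^1(\tilde S,-H)=0$, this number is at most the geometric genus of a general plane section of $S$, hence at most $\binom{m-1}2$. If $V$ has isolated singularities, then $S$ is smooth and $q(\tilde S)=0$.

(2) Let $m_X=m$. Ellingsrud and Peskine [EP, Lemme 1] prove
$$0\le d^2-m\,H\cdot L\le(m-1)^2d .$$
For $d\ge(m-1)^2+2$, the number $\chi(\mathcal O_X)$ is bounded below by a cubic polynomial in $d$ that depends only on $m$ and has leading term $d^3/6m^2$ ([EP], [DS]; see [NR, (1.2)–(1.4)]). The double point formula
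$$d^2-10d-5H\cdot K_X-2K_X^2+12\chi(\mathcal O_X)=0$$
then gives $L^2\ge d^3/m^2-O_m(d^2)$.

So there is a number $d_0(m)$ such that $L^2>0$ and $H\cdot L>0$ whenever $d\ge d_0(m)$. Then $L$ is big and (1) applies. Smooth surfaces of degree less than $d_0(m)$ form finitely many families. ∎

## 3. Hypersurfaces of degree at most five

**Proposition 3.** *Let $X\subset V$ be as in Theorem D(1), with $L$ big. If $m\le4$, then $q(X)=0$. If $m=5$, then $q(X)\le1$.*

We argue by contradiction. Write $q=q(X)$, and assume that either $m\le4$ and $q\ge1$, or $m=5$ and $q\ge2$. By Theorem D, $m\ge3$.

We keep the notation $X\subset Y$, $S$, $\tilde S$ of §2. Let $\rho:R\to S$ be the minimal resolution of the normalization of $S$, so that $q(R)=q$. Write the geometric genus of a general plane section of $S$ as $\binom{m-1}2-\delta$. On $R$ we have
$$H^2=m,\qquad H\cdot K_R=m(m-4)-2\delta. \tag{1}$$

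If $\delta=1$, then $S$ is singular along a line. The condition $\delta=0$ means that $S$ and $V$ are normal. In that case
$$K_R=(m-4)H-Z,\qquad Z\ge0\ \text{ and $\rho$-exceptional}. \tag{2}$$
An exceptional curve $G$ satisfies $Z\cdot G=G^2+2-2p_a(G)$. So $Z\cdot G<0$ if $p_a(G)\ge1$, and $(Z-G)\cdot G<0$ if $p_a(G)\ge2$. Therefore
$$\text{the coefficient of $G$ in $Z$ is at least }\min(p_a(G),2). \tag{3}$$

### Step 1. The surface $R$ is birationally ruled

Suppose $\kappa(R)\ge0$. By (1), $m\ge4$. If $m=4$, then $\delta=0$ and $Z=0$. So $S$ has only rational double points and $q=0$, a contradiction. Hence $m=5$ and $q\ge2$. Since $\chi(\mathcal O_R)\ge0$, we have $p_g:=p_g(R)\ge q-1\ge1$.

**(a) The adjoint scheme.** Define $W\subset S\subset\mathbb P^3$ by
$$\rho_*\omega_R=I_{W/S}(1)\subset\omega_S=\mathcal O_S(1).$$
The scheme $W$ is supported on $\operatorname{Sing}S$ and contains every curve in $\operatorname{Sing}S$. Grauert–Riemenschneider and Kawamata–Viehweg vanishing give, on $\mathbb P^3$,
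$$h^0(I_W(1))=p_g,\qquad h^1(I_W(1))=q,\qquad h^1(I_W(2))=0 .$$
Thus $W$ lies in a plane $\Pi$. Write $I_{W/\Pi}=I_{W'/\Pi}(-c)$, where $c\ge0$ and $W'$ is finite of length $w$. Then
$$h^1(I_{W'/\Pi}(1-c))=q,\qquad h^1(I_{W'/\Pi}(2-c))=0 .$$

If $c\ge2$, these equalities give $q\le w\le1$, which is excluded.

If $c=1$, then $S$ is singular along a line. The planes through this line cut residual curves of degree at most 3. As $R$ is not ruled, the general one is an irreducible cubic of genus 1. So $R$ is birational to a genus one fibration over $\mathbb P^1$, and again $q\le1$.

Hence $c=0$. So $V$ is normal and $w=4-p_g+q$. If $p_g\ge2$, then $W$ lies on a line, and $h^1(I_W(2))=0$ gives $w\le3$ and $q\le1$. Therefore $p_g=1$, $q=2$ and $w=5$. In particular, **$W$ lies on exactly one conic of $\Pi$.**

**(b) A 2-form on $Y$.** Suppose the Albanese image of $R$ is a curve, necessarily of genus 2, and let $\ell$ be a general fibre. Since $\ell$ is irrational, $H\cdot\ell\ge3$. The relative canonical class $K_R-2\ell$ is pseudoeffective, by Arakelov's theorem or Kodaira's canonical bundle formula. This gives $H\cdot K_R\ge6$, contradicting (1).

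So a basis $\beta_1,\beta_2$ of $H^0(\Omega^1_Y)$ satisfies $\alpha:=\beta_1\wedge\beta_2\neq0$.

**(c) $V$ is a cone.** The rule $\eta\mapsto\alpha\wedge\pi^*\eta$ defines a nonzero homomorphism
$$\Omega^1_{\mathbb P^4}|_V\to\pi_*\omega_Y\subset\omega_V\cong\mathcal O_V .$$
This is a section of $T_{\mathbb P^4}|_V$ tangent to $V$. Since $H^1(T_{\mathbb P^4}(-5))=0$, it extends to a vector field on $\mathbb P^4$. That vector field is given by a non-scalar endomorphism $A$ of $\mathbb C^5$.

Take $\eta=l\,dl'-l'\,dl$ for linear forms $l,l'$. We see that the quadric $l(z)l'(Az)-l'(z)l(Az)$ restricts to a section of $(\pi_*\omega_Y)(2)$. By adjunction along $\tilde S$, its restriction to $S$ is a section of $(\rho_*\omega_R)(1)$. So it vanishes on $W$.

Write $\Pi=\mathbb P(U)$ with $U\subset\mathbb C^5$, and let $Q$ be the equation of the unique conic through $W$. We have shown that there is $\xi\in\bigwedge^2\mathbb C^5$ with
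$$z\wedge Az=Q(z)\,\xi\qquad\text{for all }z\in U .$$
Then $z\wedge\xi=0$ for all $z$ in the 3-dimensional space $U$, so $\xi=0$. Hence $U$ lies in an eigenspace of $A$.

The endomorphism $A$ does not depend on $S$, and every general hyperplane contains such a subspace $U$. So $A$ has a 4-dimensional eigenspace. The vector field is therefore $l\,\partial_p$ for a linear form $l$ and a point $p$.

Let $F$ be the equation of $V$. Tangency says that $F$ divides $l\,\partial_pF$. As $F$ is irreducible, $\partial_pF=0$. Thus $V$ is the cone with vertex $p$ over the normal surface $S$.

**(d) A contradiction.** The blow-up of $V$ at $p$ is a $\mathbb P^1$-bundle $\tau:\hat V\to S$ with exceptional section $S_\infty\cong S$. The strict transform $\hat X$ is linearly equivalent to $aH+\tau^*D$ for some Weil divisor $D$ on $S$.

Since $X$ is smooth, $\hat X\cap S_\infty$ is empty or a reduced line $\lambda$. Restricting to the smooth locus of $S_\infty$, where $H$ is trivial, gives $D\sim0$ or $D\sim\lambda$. So $X\sim aH$ or $X\sim aH+\Lambda$ on $V$, where $\Lambda$ is a plane.

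Thus $I_{X/V}$ is isomorphic to $\mathcal O_V(-a)$ or $I_{\Lambda/V}(-a)$. Both sheaves have $H^2=0$. Since $H^1(\mathcal O_V)=0$, we get $H^1(\mathcal O_X)=0$. This contradiction completes Step 1.

### Step 2. The Albanese fibration

By Step 1, every holomorphic 2-form on $Y$ vanishes on a general $\tilde S$, and so is zero. Hence the Albanese map of $Y$ is a fibration $f:Y\to B$ with connected fibres over a smooth curve of genus $q$.

For general $b\in B$, let $\Sigma_b=\pi(f^{-1}(b))$, and let $e$ be its degree. By Bertini's theorem $f^{-1}(b)\cap\tilde S$ is irreducible. So $f$ induces the ruling $R\to B$, whose general fibre $\ell$ has $H\cdot\ell=e$. In particular the general hyperplane section of $\Sigma_b$ is rational.

By Lemma 2, $f|_X$ is not constant. Its fibres $C_b\subset\Sigma_b$ are **pairwise disjoint** curves in $\mathbb P^4$. Since $L$ is big, it has positive degree on each component of a general $C_b$. By adjunction,
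$$\text{if }m\ge4,\text{ no component of a general $C_b$ is a line or a conic.}\tag{4}$$

### Step 3. The case $e=1$ is impossible

Here the $\Sigma_b$ are planes. The image of $Y$ in $B\times\mathbb P^4$ is a bundle $P=\mathbb P(\mathcal E)$, birational to $V$, and $X$ embeds in $P$. The vector bundle $\mathcal E$ is globally generated of rank 3 and degree $m$, and $h^0(\mathcal E)\ge5$.

The curve $B$ maps birationally onto a curve of degree $m\geq 3$ in the Grassmannian of planes, in its Plücker embedding. Suppose this curve lies in a plane. That plane lies in the Grassmannian, because the Grassmannian is cut out by quadrics. Since $V$ spans $\mathbb P^4$, all the $\Sigma_b$ then contain a fixed line. Each plane curve $C_b$ meets this line, so the line lies in $X$ and dominates $B$. This is absurd.

So the curve spans at least a $\mathbb P^3$. Castelnuovo's bound leaves $(m,q)=(4,1)$ or $(5,2)$. In both cases $\mathcal E$ has $\mathcal O_B$ as a quotient:

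* If $(m,q)=(4,1)$, Riemann–Roch gives $h^1(\mathcal E)\ge1$. So there is a nonzero map $\mathcal E\to\mathcal O_B$. It is onto because $\mathcal E$ is globally generated.
* If $(m,q)=(5,2)$, then $h^1(\mathcal E)\ge3$, so there are three independent maps $\mathcal E\to\omega_B$. Comparing degrees, the map $\mathcal E\to\omega_B^{\oplus3}$ fails to be onto at some point $x$. This gives a nonzero map $\mathcal E\to\omega_B(-x)$. Its image is a globally generated line bundle of degree at most 1, hence is trivial.

This quotient defines a section $B_0\subset P$ that is contracted to a point of $\mathbb P^4$. Let $\Phi$ be a fibre of $P\to B$, and write $X\equiv aH+\varepsilon\Phi$. Then $a=\deg C_b$ and $d=ma+\varepsilon$. Since $X\to\mathbb P^4$ is an embedding, the scheme $X\cap B_0$ has length at most 1. Hence $\varepsilon=X\cdot B_0\in\{0,1\}$.

Put $r=2q-2$. The relative Euler sequence gives $c(T_P)=(1+H)^2(1+H-m\Phi)(1-r\Phi)$. Therefore
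$$c(N_{X/\mathbb P^4})=(1+X)(1+r\Phi)\big((1+H)^2+m\Phi(1+H)\big)\big|_X .$$
The identity $c_2(N_{X/\mathbb P^4})=d^2$ becomes
$$d^2=d+(m+2r)a+(3m+r)a^2+4a\varepsilon .$$
Substituting $d=ma+\varepsilon$, using $\varepsilon^2=\varepsilon$ and dividing by $a$, we obtain
$$(m^2-3m-r)\,a=2m+2r-(2m-4)\varepsilon .$$
In our two cases this reads $4a=8-4\varepsilon$ and $8a=14-6\varepsilon$. So $a\le2$, contradicting (4).

### Step 4. If $e\ge2$, then $V$ is normal, $e\le3$, and $(m,q)=(4,1)$ or $(5,2)$

The nef class $H$ is positive on every $(-1)$-curve of $R$. A reducible fibre of $R\to B$ contains two $(-1)$-curves, or one of multiplicity at least 2. So it contains a $(-1)$-curve of degree between $1$ and $e/2$. After contracting this curve, the image of $H$ is still nef and positive on $(-1)$-curves.

Repeating this, we reach a $\mathbb P^1$-bundle $R_0\to B$ after contracting curves of degrees $m_i$ with $1\le m_i\le e/2$. Let $H_0$ be the image of $H$. Then
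$$H_0^2=m+\sum m_i^2,\qquad H\cdot K_R=H_0\cdot K_{R_0}+\sum m_i,\qquad K_{R_0}^2=8(1-q).$$
The class $2H_0+eK_{R_0}$ is numerically a multiple of the fibre, so its square is zero. Together with (1), this yields
$$m(m-4)-2\delta=2e(q-1)+\frac1e\Big(\sum m_i(e-m_i)-m\Big). \tag{5}$$
The sum is nonnegative and $e\ge2$. So $m=3$ is impossible, and only these cases remain:

* $(m,q)=(4,1)$ and $\delta\le1$;
* $(m,q)=(5,2)$, $\delta\le1$ and $e\le3$.

Suppose $\delta=1$. The planes through the singular line of $S$ cut residual curves of degree at most $m-2$. Their components have geometric genus at most $m-4<q$, so they lie in fibres of $R\to B$. The moving part of this pencil is therefore pulled back from a pencil on $B$, which has degree at least 2. This gives $4\le2e\le m-2$, which is false. So $\delta=0$.

It remains to exclude $m=4$ and $e\ge4$. In this case (5) reads $\sum m_i(e-m_i)=4$. Each term is at least 3, so there is exactly one term. Thus $K_R^2=-1$, and the only reducible fibre consists of two $(-1)$-curves. No $\rho$-exceptional curve lies in a fibre.

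So the divisor $Z\in|-K_R|$ of (2) has no vertical component, and $Z\cdot\ell=2$, $Z^2=-1$. There are three possibilities.

* $Z$ is twice a section. Then 4 divides $Z^2$, a contradiction.
* $Z$ is a sum of two distinct sections. They are disjoint by adjunction, and both have negative square. So $Z^2\le-2$, a contradiction.
* $Z$ is integral. The sequence $0\to\omega_R\to\mathcal O_R\to\mathcal O_Z\to0$ shows that $H^1(\omega_R)\to H^1(\mathcal O_R)$ is injective, hence bijective. So $H^1(\mathcal O_R)\to H^1(\mathcal O_Z)$ is zero. This is impossible because $Z$ dominates $B$.

### Step 5. End of the proof

Let $\mathcal T$ be the normalization of the image of $Y$ in $V\times B$, and let $\nu:\mathcal T\to V$ be the projection. Let $J\subset V$ be the closed set over which $\nu$ has fibres of positive dimension. Since $V$ is normal, $\nu$ is an isomorphism over $V\setminus J$, and $\dim J\le1$. For each $z\in J$, the fibre $\pi^{-1}(z)$ dominates $B$.

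*Claim: a general $C_b$ meets $J$.*

The general fibre $T$ of $\mathcal T\to B$ is the normalization of $\Sigma_b$. On $T$, the class $H$ is ample and base point free, $H^2=e$, and a general hyperplane section is a smooth rational curve. Mumford's vanishing $H^1(T,-H)=0$ gives $H^1(\mathcal O_T)=0$, and so $h^0(T,H)=e+2$.

Thus $|H|$ maps $T$ finitely and birationally onto a surface of minimal degree $e$ in $\mathbb P^{e+1}$. Such surfaces are normal, so this map is an isomorphism. Since $e\le 3$, the surface $T$ is a quadric, a cone over a twisted cubic, or a smooth cubic scroll.

In every case $-K_T$ is ample. The class $-K_T-H$ is ample except on the smooth cubic scroll, where it has degree zero only on the directrix line.

By adjunction, $K_T+(5-m)H$ is trivial on $T\setminus\nu^{-1}(J)$. If $C_b$ missed $J$, each of its components $C$ would satisfy $(K_T+(5-m)H)\cdot C=0$. For $m=5$ this is impossible. For $m=4$ it forces $C$ to be a line, contradicting (4). This proves the claim.

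By the claim, $X\cap J$ contains an irreducible curve $J_0$ that dominates $B$. Its geometric genus is at least $q\in\{1,2\}$, so $\deg J_0\ge q+2$.

For each of the $\deg J_0$ points $z\in J_0\cap S$, the fibre $\pi^{-1}(z)\subset\tilde S$ contains a curve dominating $B$. This curve is irrational, so it is not contracted by $\tilde S\to R$. We obtain at least $q+2$ distinct $\rho$-exceptional curves $G$ with $p_a(G)\ge q$ and $G\cdot\ell\ge1$. By (2) and (3),
$$q(q+2)\ \le\ Z\cdot\ell\ =\ 2+(m-4)e .$$
For $(m,q)=(4,1)$ this says $3\le2$. For $(m,q)=(5,2)$ it says $8\le2+e\le5$. Both are false, and Proposition 3 is proved. ∎

**Proof of Theorem B.** Take $V$ of degree $m=m_X\le5$. Since $K_X$ is big, so is $L$. Apply Proposition 3. ∎

**Proof of Theorem A.** Let $X$ be irregular with $m_X\le4$. By Proposition 3, $L$ is not big, so $K_X+H$ is not big. We now use three known results, all recalled in the introduction of [ADS].

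* An irregular surface for which $K_X+H$ is not big is a scroll or a conic bundle (Sommese and Van de Ven [SV]).
* The only irregular smooth scrolls in $\mathbb P^4$ are the elliptic quintic scrolls (Lanteri [La], Aure [Au]).
* The only irregular smooth conic bundles in $\mathbb P^4$ are the elliptic ones of degree 8 (Ellia–Sacchiero and Braun–Ranestad, in the corrected form [ADS, Theorem 0.2]).

Conversely, the elliptic quintic scroll lies on cubics, and the elliptic conic bundle is cut out by six quartics [ADS, Proposition 2.2]. ∎

## 4. Irregular surfaces of unbounded degree on a quintic

Aure, Decker, Hulek, Popescu and Ranestad [ADHPR] studied surfaces of degree at most 15 on the secant variety of an elliptic quintic. We use the same threefold. Its resolution contains an abelian surface $\Gamma\times\Gamma$, and we look for divisors that cut out on it the graph of multiplication by $k$.

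### The secant bundle

Let $\Gamma\subset\mathbb P^4$ be an elliptic normal quintic, with origin $o$ chosen so that $\mathcal O_\Gamma(1)=\mathcal O_\Gamma(5o)$. On the symmetric square $\Gamma^{(2)}$, let $C$ be the curve of divisors containing $o$. Let $\Phi$ be the fibre over $o$ of the sum map $\Gamma^{(2)}\to\Gamma$.

The classes $C,\Phi$ are a basis of the Néron–Severi group, and
$$C^2=C\Phi=1,\qquad\Phi^2=0,\qquad K_{\Gamma^{(2)}}\equiv-2C+\Phi .$$
The nef and pseudoeffective cones coincide, and they are spanned by $\Phi$ and $2C-\Phi$.

In this section $Y\to\Gamma^{(2)}$ denotes the $\mathbb P^1$-bundle of secant lines, so $q(Y)=1$. Let $\pi:Y\to V$ be its map to the secant variety. We use the following classical facts (see [ADHPR], [Be]):

* $V$ is a quintic, and $\pi$ is an isomorphism over $V\setminus\Gamma$.
* The preimage of $\Gamma$ is the universal divisor $E\cong\Gamma\times\Gamma$. The point $(x,y)\in E$ is the point $x$ on the secant line through $x$ and $y$.

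The equality $\pi^{-1}(\Gamma)=E$ holds as schemes. Indeed, $\Gamma$ has no trisecant lines, so the two schemes have the same fibres over $\Gamma^{(2)}$, and $E$ is flat over $\Gamma^{(2)}$.

Since $V$ is a normal quintic, $K_Y$ is linearly equivalent to a multiple of $E$. Intersecting with a secant line gives $K_Y\sim-E$.

Write $C,\Phi$ also for their pull-backs to $Y$. Their images in $\mathbb P^4$ are a quartic cone and a cubic scroll. Hence
$$H^3=5,\quad H^2C=4,\quad H^2\Phi=3,\quad HC^2=HC\Phi=1,\quad H\Phi^2=0 .$$
So the rank two bundle defining $Y$ has $c_1\equiv3C+\Phi$. The canonical bundle formula for a projective bundle gives
$$E\sim-K_Y\equiv2H-C-2\Phi .\tag{6}$$

On $E$, put $F_1=\{x=o\}$, $F_2=\{y=o\}$ and $F_3=\{x+y=o\}$. Then
$$H|_E\sim5F_1,\qquad C|_E=F_1+F_2,\qquad\Phi|_E=F_3 .$$

### Proof of Theorem C

Fix $k\ge4$ with $k\equiv\pm1\pmod 5$, and set
$$n=\frac{k^2-1}5,\qquad D=nH+(k+1)C-k\Phi,\qquad\sigma=\{y=kx\}\subset E .$$

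**The restriction of $D$ to $E$.** The bundle $\mathcal O_\Gamma(o)$ is symmetric. By the theorem of the cube, $\varphi\mapsto\varphi^*\mathcal O_\Gamma(o)$ is a quadratic map $\operatorname{Hom}(E,\Gamma)\to\operatorname{Pic}E$. Taking $\varphi=y-kx$ gives
$$\sigma\sim k^2F_1+F_2-k(F_3-F_1-F_2)\sim D|_E .\tag{7}$$
The curve $\sigma$ is a fibre of $\varphi:E\to\Gamma$. So it is nef on $E$, $\sigma^2=0$ and $h^0(\mathcal O_E(\sigma))=1$.

**Positivity of $D$.** Let $t=\lceil(k+1)/5\rceil\ge1$. Then $n-2t\ge1$. For $k=4$ this holds because $n=3$ and $t=1$. For $k\ge6$ we have $5(n-2t)\ge k^2-2k-11>0$. By (6),
$$D\sim(n-2t)H+M+tE,\tag{8}$$
where $M$ is pulled back from $\Gamma^{(2)}$ and $M\equiv(k+1+t)C+(2t-k)\Phi$.

We claim that $|M|$ is base point free. On $\Gamma^{(2)}$, the class $N=M-K_{\Gamma^{(2)}}$ satisfies
$$N\cdot\Phi=k+t+3\ge8,\qquad N\cdot(2C-\Phi)=5t-k+1\ge2 .$$
Its square is the product of these two numbers. So $N$ is ample and $N^2\ge16$.

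By Reider's theorem [Re], a base point of $|M|$ would give an effective divisor $G$ with $(N\cdot G,G^2)=(0,-1)$ or $(1,0)$. But effective divisors on $\Gamma^{(2)}$ are nef. The nonzero ones of square zero are numerically positive integer multiples of $\Phi$ or $2C-\Phi$, so they have $N\cdot G\ge2$. This proves the claim.

By (8), $D$ is big and $|D|$ has no base points outside $E$. By (7), $D$ is nef on $E$, hence nef on $Y$. Kawamata–Viehweg vanishing gives
$$H^1(Y,D-E)=H^1(Y,K_Y+D)=0 .$$
So $H^0(Y,D)\to H^0(E,\sigma)=\mathbb C$ is onto.

**Smoothness.** Let $X_k\in|D|$ be general. Then $X_k\cap E=\sigma$ as schemes. Outside $E$, the surface $X_k$ is smooth by Bertini's theorem. Along $\sigma$ it is smooth because $\sigma$ is a smooth Cartier divisor on it. It is connected because $D$ is nef and big.

**The embedding.** Over $V\setminus\Gamma$, the map $\pi$ is an isomorphism. The scheme-theoretic preimage of $\Gamma$ in $X_k$ is $\sigma$, which maps isomorphically onto $\Gamma$. So every nonempty fibre of the proper map $X_k\to\mathbb P^4$ is one reduced point. Hence this map is a closed embedding.

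**Invariants.** The degree is
$$d=D\cdot H^2=5n+4(k+1)-3k=k^2+k+3 .$$
By (8), $D|_{X_k}$ is big. Lemma 2 gives $q(X_k)=q(Y)=1$.

By adjunction and (8),
$$K_{X_k}=(D-E)|_{X_k}\sim\big((n-2t)H+M\big)|_{X_k}+(t-1)\sigma .$$
This is an ample class plus a nonnegative multiple of $\sigma$. The intersection numbers of $\sigma$ with $F_1,F_2,F_3$ are $1$, $k^2$ and $(k+1)^2$. By (6), $E|_E\equiv9F_1-F_2-2F_3$. Therefore
$$K_{X_k}\cdot\sigma=-E\cdot\sigma=3k^2+4k-7>0 .$$
So $K_{X_k}$ is big and positive on every curve, and hence ample.

**$X_k$ is not a pull-back.** Since $d>20$ and $V$ is irreducible, Bézout's theorem gives $m_{X_k}=5$. Suppose $X_k$ is the pull-back of a surface $X'$ under a finite map given by forms of degree $s\ge2$. The induced map of polynomial rings is flat, so the saturated ideal of $X_k$ is generated by the pull-back of that of $X'$. Thus $5=s\,m_{X'}$, which forces $m_{X'}=1$. Then $X_k$ is a complete intersection, contradicting $q(X_k)=1$. ∎

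The intersection numbers above also give
$$H\cdot K_{X_k}=5n^2+(2k+3)n-5,\qquad K_{X_k}^2=5n^3+3(k-1)n^2-3k^2-4k+7 .$$
The first two surfaces have the following invariants.

| $k$ | $d$ | $H\cdot K$ | $K^2$ | $\chi$ | $q$ |
|---|---|---|---|---|---|
| 4 | 23 | 73 | 159 | 32 | 1 |
| 6 | 45 | 345 | 2289 | 394 | 1 |

For $k=1$ and $k=-4$, the same formulas give $(d,H\cdot K,K^2)=(5,-5,0)$ and $(15,25,-25)$. These are the invariants of the elliptic quintic scroll and of the degree 15 bielliptic surfaces of [ADHPR].
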